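\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{^{\mathsf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mR}{\mathbb R}
\newcommand{\Ab}{\bar A}

\title{The dimension effect of regularized linear discriminant analysis\\ for arbitrary covariance and along the whole regularization path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Jiang (2018) found the limiting misclassification rate of regularized linear discriminant analysis (RLDA) for two normal populations. They assumed that the dimension $p$ is proportional to the sample size $n$, that the covariance matrix has a bounded and convergent spectrum, and that the ridge parameter $\lambda>0$ is fixed. We remove all of these conditions. For a bounded Mahalanobis distance and comparable class sizes, the error of RLDA is within the optimal order $n^{-1/2}$ of an explicit function of the two sample means. This holds for every $p$, every covariance matrix and every $\lambda\in[0,\infty]$, the interpolation threshold included. It holds for all $\lambda$ simultaneously at the cost of a factor $\sqrt{\log(np)}$, and a factor $\sqrt{\log\log n}$ is unavoidable. We also give a necessary and sufficient condition for the deterministic formula of Wang and Jiang to be valid. When it fails, no deterministic approximation exists.
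\end{abstract}

\section{Introduction}

Linear discriminant analysis (LDA) separates two populations by a hyperplane fitted from the sample means and the pooled sample covariance matrix. Its accuracy deteriorates when the dimension $p$ is large relative to the sample size $n$ \citep{BL}. The standard remedy is regularized LDA \citep[RLDA;][]{F}, which adds $\lambda I_p$ to the sample covariance matrix. We study how the error of RLDA depends on $p$, on $\lambda$ and on the population covariance matrix $\Sigma$, for two normal classes with no sparsity or other structure.

This dimension effect is well understood when $p\asymp n$ and $\|\Sigma\|$ is bounded; see \citet{ZD}, \citet{DW} and \citet{E}. \citet[Theorem 3.1]{WJ} gave an explicit limit of the error for nonrandom means and fixed $\lambda>0$. They assumed that the spectral distribution of $\Sigma$ and two quadratic forms in the mean difference converge. The closest refinement is due to \citet[Theorem 1]{Z}, who dropped the convergence assumptions and obtained the rate $n^{-1/2+\epsilon}$. They require $p/n$ and $\lambda$ to be bounded above and below, $p/n$ to stay away from one, and $\|\Sigma\|$ and $p^{-1}\tr\Sigma^{-1}$ to be bounded. For $p\asymp n$ and bounded $\|\Sigma\|$, \citet{SD} approximate the underlying resolvent forms at rate $n^{-1/2}$, uniformly on compact subsets of $\lambda>0$ and under four moments. \citet{RMH} prove a central limit theorem for a related signal-to-noise ratio, and \citet{B} treat unregularized LDA. In regression, \citet{CM}, \citet{MS} and \citet{Ch} give dimension-free approximations, with errors depending on the size of the ridge relative to the spectrum of $\Sigma$.

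These results do not give the error of RLDA for arbitrary $\Sigma$, for a vanishing ridge near $p=n$, or for a ridge chosen from the data over an unrestricted range. Our contributions are as follows.

\begin{itemize}
\item We show that estimating $\Sigma$ has two effects only: it raises $\lambda$ to an effective ridge $\kappa$, and it multiplies the standardized margins by a constant $\sqrt\theta$. The remainder has sub-Gaussian tails at the optimal scale, with absolute constants and no condition on $p$, $\Sigma$ or $\lambda$ (Theorem \ref{thm1}).

\item We determine when the sample means can be averaged out as well. One index $\beta$ controls the error of the deterministic formula (Theorem \ref{thm2}) and decides whether any deterministic approximation exists (Theorem \ref{thm3}).

\item Both approximations hold simultaneously over $\lambda\in[0,\infty]$, up to a factor $\sqrt{\log(np)}$ (Theorem \ref{thm4}). The same statement with no extra factor is false: $\sqrt{\log\log n}$ is necessary (Proposition \ref{prop2}). We do not close the gap between these two factors.
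\end{itemize}

The proofs use normality in an essential way. Their starting point is a density computation of Kac--Rice type \citep{AW}, written in the coordinates of Gordon's auxiliary problem \citep{G,TOH}. An expected determinant then links $\kappa$ to a Poisson law, a link that appears in the surrogate designs of \citet{DLM}.

Section 2 states the results. Section 3 gives examples, including the lower bounds. The proofs are in the Appendix.

\section{Regularized Linear Discriminant Analysis}

We observe independent samples of sizes $n_1,n_2\ge1$ from $N_p(\mu_1,\Sigma)$ and $N_p(\mu_2,\Sigma)$, where $\Sigma$ is positive definite. Put $n=n_1+n_2$ and $m=n-2\ge1$. Let $\bar X_1,\bar X_2$ be the sample means and $S_n$ the pooled sample covariance matrix with divisor $m$. RLDA assigns $X$ to class 1 when
\[
\Big(X-\frac{\bar X_1+\bar X_2}{2}\Big)\T(S_n+\lambda I_p)^{-1}(\bar X_1-\bar X_2)>0 .
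\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $C,c_0$ for positive absolute constants that may change from line to line. Define
\begin{gather*}
\mu=\Sigma^{-1/2}(\mu_1-\mu_2),\qquad \Delta=|\mu|,\qquad s^2=\frac1{n_1}+\frac1{n_2},\\
v=\Sigma^{-1/2}(\bar X_1-\bar X_2),\qquad u_j=(-1)^{j+1}\Sigma^{-1/2}\Big(\mu_j-\frac{\bar X_1+\bar X_2}{2}\Big),\quad j=1,2.
\end{gather*}
With equal weights on the two classes, the misclassification rate given the samples is
\[
R(\lambda)=\frac12\sum_{j=1}^2\Phi(-u_j\T\hat w),\qquad \hat w=\frac{w}{|w|},\qquad w=\frac1m\Sigma^{1/2}(S_n+\lambda I_p)^{-1}(\bar X_1-\bar X_2).
\]
The Mar\v{c}enko--Pastur equation $m(1-\lambda/\kappa)=\tr\Sigma(\Sigma+\kappa I_p)^{-1}$ has a unique solution $\kappa>\lambda$, which increases with $\lambda$. Put
\[
A=\Sigma(\Sigma+\kappa I_p)^{-1},\qquad N=m-\tr A^2,\qquad \theta=N/m\in(0,1).
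\]
The quantities in our theorems have limits as $\lambda\to0$ and $\lambda\to\infty$, and we define them at the endpoints by these limits. At $\lambda=\infty$ the rule uses the direction $\bar X_1-\bar X_2$. At $\lambda=0$ it is LDA if $p\le m$. If $p>m$, it uses the projection of $\bar X_1-\bar X_2$ on the null space of $S_n$.

\subsection{Effect of the sample covariance matrix}

Consider the rule that knows $\Sigma$ and uses the ridge $\kappa$, and multiply its standardized margins by $\sqrt\theta$. The resulting error is
\[
R^*(\lambda)=\frac12\sum_{j=1}^2\Phi(-z_j^*),\qquad z_j^*=\sqrt\theta\,u_j\T\hat v,\qquad \hat v=\frac{Av}{|Av|}.
\]
It depends on the data through the sample means only. Let
\[
\varepsilon=s+\min\Big\{\frac{\Delta}{\sqrt m},\frac1{\sqrt{N+1}}\Big\}.
\]

\begin{thm}\label{thm1}
For all $p,n_1,n_2,\mu_1,\mu_2,\Sigma$, all $\lambda\in[0,\infty]$ and all $x\ge1$,
\[
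\pr\big\{|R(\lambda)-R^*(\lambda)|>Cx\varepsilon\big\}\le Ce^{-x^2}.
\]
\end{thm}

If $n_1\asymp n_2$, then $\varepsilon=O(n^{-1/2})$ whenever $\Delta$ is bounded, even at the interpolation threshold $N=0$. The same holds for arbitrary $\Delta$ if $N\asymp n$. Proposition \ref{prop1} shows that the order $n^{-1/2}$ and the dependence on $\Delta$ cannot be improved.

\subsection{Effect of the sample mean}

Replacing $u_j\T Av$ and $|Av|^2$ by their expectations gives
\[
\bar R(\lambda)=\frac12\sum_{j=1}^2\Phi(-\bar z_j),\qquad
\bar z_j=\sqrt\theta\,\frac{\mu\T A\mu+(-1)^j(n_1^{-1}-n_2^{-1})\tr A}{2\omega},
\]
where $\omega^2=|A\mu|^2+s^2\tr A^2$. This is the finite-sample form of the formula of \citet{WJ}. Indeed, under their conditions and with $\gamma=\lambda/\kappa$, the quantities
\[
\frac{\mu\T A\mu}{\gamma},\qquad \frac{\tr A}{p\gamma},\qquad \frac{|A\mu|^2}{\theta\gamma^2},\qquad \frac{\tr A^2}{p\theta\gamma^2}
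\]
converge to their $\Delta^2H_1(\lambda)$, $R_1(\lambda)$, $\Delta^2H_2(\lambda)$ and $R_2(\lambda)$. The cost of the replacement is measured by
\[
\beta=\beta(\lambda)=\frac{s\|A\|}{\omega}\in(0,1].
\]
Thus $\beta^2$ is the share of $E|Av|^2$ that is due to noise in the leading principal direction.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1},
\[
\pr\big\{|R(\lambda)-\bar R(\lambda)|>Cx(\varepsilon+\beta)\big\}\le Ce^{-x^2}.
\]
\end{thm}

\begin{rem}\label{rem1}
\rm Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$. The matrix $\hat A=A/\|A\|$ has eigenvalues $\sigma_i(\sigma_1+\kappa)/\{\sigma_1(\sigma_i+\kappa)\}$, which are nonincreasing in $\lambda$. Since $\beta=s(|\hat A\mu|^2+s^2\tr\hat A^2)^{-1/2}$, the index is nondecreasing in $\lambda$, and
\[
\beta(\lambda)\le\beta(\infty)\le\|\Sigma\|/(\tr\Sigma^2)^{1/2}.
\]
The right side is $O(n^{-1/2})$ under the conditions of \citet{WJ}, with a limiting spectrum not concentrated at zero, and under those of \citet{Z}. In both settings Theorem \ref{thm2} gives the rate $n^{-1/2}$ for every $\lambda\in[0,\infty]$.
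\end{rem}

The term $\beta$ cannot be dropped. Since $\bar z_1+\bar z_2=\sqrt\theta\,\mu\T A\mu/\omega\in[0,\Delta]$, we always have $\bar R\le1/2$. The next theorem says that a deterministic approximation exists only where $\beta$ is small or RLDA is no better than guessing.

\begin{thm}\label{thm3}
Let $\min(n_1,n_2)\to\infty$ with $\Delta$ bounded, and let $p,\Sigma,\mu,\lambda$ vary arbitrarily with $n$. Then
\begin{equation}\label{randomlimit}
R(\lambda)=\frac12\sum_{j=1}^2\Phi\Big(-\frac{\bar z_j}{V}\Big)+o_p(1),\qquad V=\frac{|Av|}{\omega},
\end{equation}
and the following statements are equivalent.
\begin{itemize}
\item[(a)] $R(\lambda)-r_n\to0$ in probability for some nonrandom sequence $r_n$.
\item[(b)] $R(\lambda)-\bar R(\lambda)\to0$ in probability.
\item[(c)] $\beta(\lambda)\{1/2-\bar R(\lambda)\}\to0$.
\end{itemize}
\end{thm}

\subsection{Selection of $\lambda$}

In practice $\lambda$ is chosen from the data, so a statement for each fixed $\lambda$ is not enough. The next result covers the whole path.

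\begin{thm}\label{thm4}
For all $p,n_1,n_2,\mu_1,\mu_2,\Sigma$ and all $\lambda_1\in[0,\infty]$,
\begin{align*}
E\sup_{0\le\lambda\le\infty}|R(\lambda)-R^*(\lambda)|&\le C\Big(s+\frac\Delta{\sqrt m}\Big)\sqrt{\log(np)},\\
E\sup_{0\le\lambda\le\lambda_1}|R(\lambda)-\bar R(\lambda)|&\le C\Big\{s+\frac\Delta{\sqrt m}+\beta(\lambda_1)\Big\}\sqrt{\log(np)}.
\end{align*}
\end{thm}

The approximations may therefore be evaluated at any data-dependent $\hat\lambda$, such as the one given by cross validation. The same bounds apply to the distance between the best attainable error $\inf_\lambda R(\lambda)$ and $\inf_\lambda R^*(\lambda)$ or $\inf_\lambda\bar R(\lambda)$, over the corresponding ranges.

\section{Examples}

Throughout this section $n_1=n_2$.

\subsection{LDA up to the interpolation threshold}

For $\lambda=0$ and $p\le m$ we have $A=I_p$, $\theta=1-p/m$ and
\[
\bar R(0)=\Phi\Big(-\frac{\Delta^2\sqrt{1-p/m}}{2\sqrt{\Delta^2+4p/n}}\Big),\qquad \beta\le \frac s\Delta.
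\]
For fixed $\Delta>0$, this formula is thus accurate to $O_p(n^{-1/2})$ uniformly in $1\le p\le m$. The example also shows that Theorem \ref{thm1} is sharp.

\begin{prop}\label{prop1}
Let $\lambda=0$ and let $n$ be large enough.
\begin{itemize}
\item[(i)] If $\Delta=1$ and $m/2\le p\le m$, then $E|R(0)-R^\circ|\ge c_0n^{-1/2}$ for every function $R^\circ$ of the sample means.
\item[(ii)] If $p=m$ and $1\le\Delta\le\sqrt m$, then $E|R(0)-R^*(0)|\ge c_0\Delta n^{-1/2}$.
\end{itemize}
\end{prop}

\subsection{One strong factor}

Let $p=n$ and $\Sigma=\operatorname{diag}(p,1,\dots,1)$. Let $\mu$ have first coordinate zero and fixed length $\Delta>0$. Here $\kappa\le\lambda+\tr\Sigma/m$ and $\beta\le(1+\kappa)/\sqrt{p-1}$. So $\bar R$ is valid for all $\lambda=o(\sqrt n)$, although $\|\Sigma\|$ is unbounded.

Now take $\lambda=a\sqrt n$ with $a>0$ fixed. Then $\kappa/\lambda\to1$ and $\theta\to1$. The top eigenvalue of $A$ tends to one and the others are asymptotic to $1/(a\sqrt n)$. Hence $\sqrt n\,\mu\T A\mu\to\Delta^2/a$, and $n|Av|^2$ converges in law to $4G^2+(\Delta^2+4)/a^2$, where $G\sim N(0,1)$. By \eqref{randomlimit},
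\[
R(a\sqrt n)\ \overset{d}{\longrightarrow}\ \Phi\Big(-\frac{\Delta^2}{2\sqrt{\Delta^2+4+4a^2G^2}}\Big).
\]
The error stays random however large the samples are.

\subsection{Widely separated eigenvalues}

When the eigenvalues of $\Sigma$ decay very fast, the path of RLDA passes close to the LDA rules built on the first $k$ principal coordinates, for every $k<m$. Many of these rules have nearly orthogonal directions. This rules out the rate $n^{-1/2}$ in Theorem \ref{thm4}.

\begin{prop}\label{prop2}
For every large enough even $n$ there are $\Sigma,\mu_1,\mu_2$, with $p=m$ and $\Delta=1$, such that
\[
E\sup_{\lambda>0}|R(\lambda)-R^*(\lambda)|\ge c_0\sqrt{\frac{\log\log n}{n}}.
\]
\end{prop}

\section{Appendix}

We use Gaussian concentration, the Hanson--Wright inequality and Sudakov's minoration in their standard forms \citep{V}. The fixed-$\lambda$ bounds are proved for $0<\lambda<\infty$ and extend to the endpoints by taking limits.

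Write $m\Sigma^{-1/2}S_n\Sigma^{-1/2}=W=Z\T Z$, where $Z$ is an $m\times p$ standard normal matrix independent of the sample means. With $D=m\lambda\Sigma^{-1}$ we have $w=(W+D)^{-1}v$. The vectors $\xi_j=\Sigma^{-1/2}(\bar X_j-\mu_j)\sim N(0,I_p/n_j)$ are independent, and
\begin{equation}\label{uv}
v=\mu+\xi_1-\xi_2,\qquad u_j=\frac\mu2+(-1)^j\frac{\xi_1+\xi_2}2=\frac v2+(-1)^j\xi_j .
\end{equation}
For $\tau>0$ define
\begin{gather*}
A_\tau=\tau(\tau I_p+D)^{-1},\qquad \Ab_\tau=I_p-A_\tau,\qquad \hat v_\tau=\frac{A_\tau v}{|A_\tau v|},\qquad \rho_\tau=\hat v_\tau\T A_\tau\hat v_\tau,\\
f(\tau)=\tau+\tr A_\tau,\qquad N(\tau)=\tau+\tr A_\tau\Ab_\tau,\qquad d(\tau)=|f(\tau)-m| .
\end{gather*}
At $t=m\lambda/\kappa$ we have $A_t=A$, $f(t)=m$ and $N(t)=N$. Let a dot denote differentiation in $\log\tau$. From $\dot A_\tau=A_\tau\Ab_\tau$ we get
\begin{equation}\label{ode}
\dot f=N(\tau),\quad |\dot N(\tau)|\le N(\tau),\quad \dot{\hat v}_\tau=(\rho_\tau I_p-A_\tau)\hat v_\tau,\quad
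\dot\rho_\tau=3\hat v_\tau\T A_\tau\Ab_\tau\hat v_\tau-2\rho_\tau(1-\rho_\tau).
\end{equation}
In particular $|N(\tau)-N|\le d(\tau)$. We put $b=\sqrt{N+1}$.

In the following definitions, and in Lemmas \ref{lem1} and \ref{lem2}, we omit the subscript $\tau$ from $A_\tau,\Ab_\tau,\hat v_\tau,\rho_\tau$. For $g\in\mR^p$ let
\[
\Lambda=\tau+g\T A\Ab g,\qquad \zeta=\hat v\T(A-\Ab)g,
\]
and let $r$ be the positive root of $r^2+\zeta r=\Lambda$. Put
\[
y=r\hat v+Ag,\qquad c=y-g=r\hat v-\Ab g .
\]
The equation for $r$ says exactly that $y\T c=\tau$. Let $\Pi$ be the orthogonal projection on $y^\perp$, and let $[x^k]$ extract the coefficient of $x^k$. Define
\begin{gather*}
F(x)=e^x\det(D+cc\T+x\Pi),\qquad \varpi=\frac{\tau^{m-1}[x^{m-1}]F(x)}{F(\tau)},\\
\Omega_1=\tau+c\T Ac,\qquad \Omega_2=y\T\Ab y,\qquad \Omega_3=c\T Ay,\qquad \Omega=\frac{2(\Omega_1\Omega_2+\Omega_3^2)}{\Lambda+r^2}.
\end{gather*}
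All of these are functions of $(\tau,g)$. Let $\varphi_p$ and $\gamma_p$ be the standard normal density and measure on $\mR^p$.

\begin{lem}\label{lem1}
Let $H\sim\chi^2_{m+1}$ be independent of the data, and set
\[
\tau=\sqrt H\,|Zw|/|w|,\qquad g=\sqrt H\,\hat w-Ww/|Zw| .
\]
Then $y(\tau,g)=\sqrt H\,\hat w$. Given the sample means, $(\log\tau,g)$ almost surely has density $\varpi\,\Omega\,\varphi_p(g)$.
\end{lem}

\begin{proof}
First fix a nonrandom $w\ne0$. Put $\eta=Ww$, $q=w\T\eta=|Zw|^2$ and $T=q/|w|^2$. Then $T\sim\chi^2_m$, and given $T$ the component of $\eta$ orthogonal to $w$ is centred normal with variance $q$ in each direction. So on $\{q>0\}$ the density of $\eta$ is
\begin{equation}\label{deneta}
k_m\sqrt{2\pi}\,T^{(m-1)/2}(2\pi q)^{-p/2}e^{-|\eta|^2/(2q)},\qquad k_m=\{2^{m/2}\Gamma(m/2)\}^{-1}.
\end{equation}
Project the columns of $Z$ on $Zw$ and on its orthogonal complement. This gives $W=cc\T+W'$, where $c=\eta/\sqrt q$ and $W'$ is independent of $\eta$. The matrix $W'$ is Wishart with $m-1$ degrees of freedom and scale $\Pi$, the projection on $w^\perp$. A standard Wishart matrix of size $k\le m-1$ with $m-1$ degrees of freedom has expected determinant $(m-1)!/(m-1-k)!$. Expanding in principal minors therefore gives
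\begin{equation}\label{Edet}
E\{\det(W+D)\mid\eta\}=(m-1)!\,[x^{m-1}]\,e^x\det(D+cc\T+x\Pi).
\end{equation}

For each $Z$ and each measurable $\Psi\ge0$,
\[
\int\Psi\{(W+D)^{-1}v,v\}\,dv=\int\Psi\{w,(W+D)w\}\det(W+D)\,dw .
\]
Take expectations. For almost every $v$, the density of $(W+D)^{-1}v$ at $w$ is then the product of \eqref{deneta} and \eqref{Edet}, evaluated at $\eta=v-Dw$. This suffices, since $v$ has a density.

Given $w$, the variable $\log\tau$ has density $2k_{m+1}(\tau^2/T)^{(m+1)/2}e^{-\tau^2/(2T)}$. Put $y=\tau w/\sqrt q$ and $g=y-c$, so that
\[
|y|^2=\tau^2/T=H,\qquad y\T c=\tau,\qquad |g|^2=|y|^2+|c|^2-2\tau .
\]
The duplication formula gives $2\sqrt{2\pi}\,k_mk_{m+1}=1/(m-1)!$. Multiplying the three factors, the density of $(\log\tau,w)$ is
\begin{equation}\label{dentw}
\varpi\,|y|^2q^{-p/2}\varphi_p(g)\det(D+cc\T+\tau\Pi).
\end{equation}

It remains to pass from $w$ to $g=\{(\tau I_p+D)w-v\}/\sqrt q$ at fixed $\tau$, where $q=w\T(v-Dw)$. We have $y=Av/\sqrt q+Ag$ and $y\T c=\tau$. Hence $|Av|/\sqrt q=r$, and $y,c$ agree with the definitions preceding the lemma. Conversely, every $g$ arises from $\sqrt q=|Av|/r$ and $w=\sqrt q\,y/\tau$. So $w\mapsto g$ is a bijection from $\{q>0\}$ onto $\mR^p$. Its derivative is
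\[
q^{-1/2}\Big\{\tau I_p+D-\frac{g(v-2Dw)\T}{2\sqrt q}\Big\},\qquad\text{where}\quad \frac{v-2Dw}{\sqrt q}=\frac{(A-\Ab)v}{\sqrt q}-2\Ab g .
\]
The Jacobian is therefore
\[
q^{-p/2}\det(\tau I_p+D)\,\frac{\Lambda-r\zeta/2}{\tau}=q^{-p/2}\det(\tau I_p+D)\,\frac{\Lambda+r^2}{2\tau}.
\]
Finally, $D+cc\T+\tau\Pi$ is a rank-two update of $\tau I_p+D$, which gives
\[
\tau|y|^2\det(D+cc\T+\tau\Pi)=(\Omega_1\Omega_2+\Omega_3^2)\det(\tau I_p+D).
\]
Dividing \eqref{dentw} by the Jacobian proves the lemma.
\end{proof}

\begin{lem}\label{lem2}
For all $\tau$ and $g$,
\[
\varpi\le \frac Cb e^{-\psi(\tau)},\quad\text{where}\quad\psi(\tau)=\frac{\{d(\tau)-1\}_+^2}{2\{N+d(\tau)\}}.
\]
Moreover $\|\Omega(\tau,\cdot)\|_{L^2(\gamma_p)}\le C\{N(\tau)+\rho(1-\rho)\}$.
\end{lem}

\begin{proof}
Hold $y$ and $c$ fixed. For $x>0$, the function $z\mapsto F(xz)/F(x)$ is the generating function of a random variable $S_x$. It is the sum of a Poisson$(x)$ variable and independent Bernoulli variables with means $\tilde a_i=x\nu_i/(1+x\nu_i)$, where $\nu_1\ge\nu_2\ge\cdots$ are the eigenvalues of $(D+cc\T)^{-1}\Pi$. By definition $\varpi=\pr(S_\tau=m-1)$.

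Let $a_1\ge a_2\ge\cdots$ be the eigenvalues of $x(xI_p+D)^{-1}$, padded with zeros. We have $\Pi\preceq I_p$ and $D+cc\T\succeq D$, with equality of the quadratic forms on $\{y,c\}^\perp$. The minimax principle gives $a_{i+2}\le\tilde a_i\le a_i$. Hence
\begin{equation}\label{interlace}
f(x)-2\le ES_x\le f(x),\qquad |\Var S_x-N(x)|\le2 .
\end{equation}
The characteristic function of $S_x$ at $z$ has modulus at most $\exp\{-(1-\cos z)\Var S_x\}$. By Fourier inversion, $\pr(S_x=m-1)\le C(1+\Var S_x)^{-1/2}$.

Choose $\tau_0$ between $t$ and $\tau$ with $d(\tau_0)=\min\{d(\tau),1\}$. Then $\Var S_{\tau_0}\ge N-3$, so $\pr(S_{\tau_0}=m-1)\le C/b$. Next,
\[
\frac{d\log\pr(S_x=m-1)}{d\log x}=m-1-ES_x .
\]
As $x$ moves from $\tau_0$ to $\tau$, this log-probability falls at rate at least $d(x)-1$ per unit of $\log x$, by \eqref{interlace}. Meanwhile $d(x)$ grows at rate $N(x)\le N+d(\tau)$. Integrating gives the bound on $\varpi$.

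For $\Omega$, note that $\Omega_1\le2(\Lambda+r^2\rho)$ and $\Omega_2\le2\{\Lambda+r^2(1-\rho)\}$. Using $y\T c=\tau$, we can write $\Omega_3$ in two ways:
\begin{align*}
\Omega_3&=r^2\rho+r\hat v\T A(A-\Ab)g-g\T A^2\Ab g\\
&=-r^2(1-\rho)-r\hat v\T\Ab(A-\Ab)g+\tau+g\T A\Ab^2g .
\end{align*}
Put $\rho_0=\min(\rho,1-\rho)$. One of the two lines gives $|\Omega_3|\le\Lambda+r^2\rho_0+r|\zeta_0|$, where $\zeta_0$ is linear in $g$ and has variance at most $\rho_0$ under $\gamma_p$. Therefore $\Omega\le C(\Lambda+r^2\rho_0+\zeta_0^2)$. To finish, use $r^2\le2\Lambda+\zeta^2$, $\|\Lambda\|_{L^2(\gamma_p)}\le\sqrt3N(\tau)$ and $\Var\zeta\le1$.
\end{proof}

\begin{lem}\label{lem3}
Let $x\ge1$, $d_x=10x(b+x)$ and $J=\{\tau:d(\tau)\le d_x\}$. Let $B_\tau\subset\mR^p$ be a measurable family of sets, which may depend on the sample means. Given the sample means, the pair $(\tau,g)$ of Lemma \ref{lem1} satisfies
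\[
\pr(\tau\notin J\ \text{or}\ g\in B_\tau)\le Ce^{-x^2}+C\sup_{\tau\in J}\gamma_p(B_\tau)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\hat v_\tau\T A_\tau\Ab_\tau\hat v_\tau\le N(\tau)$ and $0\le\rho_\tau\le1$, \eqref{ode} gives, for $k\ge1$,
\[
\int_{d(\tau)\le kb}\{N(\tau)+\rho_\tau(1-\rho_\tau)\}\,d\log\tau\le\frac52\cdot2kb+\frac12 .
\]
Also $\psi(\tau)\ge\{d(\tau)/b-3\}/2$. Summing over the sets $\{(k-1)b\le d(\tau)\le kb\}$ and using Lemma \ref{lem2}, we get
\[
\int b^{-1}e^{-\psi(\tau)/2}\,\|\Omega(\tau,\cdot)\|_{L^2(\gamma_p)}\,d\log\tau\le C .
\]
Outside $J$ we have $\psi(\tau)\ge2x^2$. The claim now follows from Lemma \ref{lem1} and the Cauchy--Schwarz inequality in $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Since $\varepsilon\ge s\ge m^{-1/2}$, we may assume $x\le c_0\sqrt m$ for a small $c_0$. Then $d_x\le m/8$ and $J=[\tau_-,\tau_+]$ is compact. Fix $j$ and write $u=u_j$ and $z^*=z_j^*$. We discard finitely many events of probability at most $Ce^{-x^2}$.

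We shall use the elementary inequality
\begin{equation}\label{Phi}
|\Phi(z+\alpha z+\alpha')-\Phi(z)|\le C\{\min(1,|z|)\,|\alpha|+|\alpha'|\},\qquad z,\alpha,\alpha'\in\mR .
\end{equation}
Let $\tilde z=u\T y/\sqrt m=(u\T\hat w)\sqrt{H/m}$. We may assume $|\sqrt H-\sqrt m|\le Cx$, so \eqref{Phi} gives $|\Phi(\tilde z)-\Phi(u\T\hat w)|\le Cxs$. It remains to compare $\tilde z$ with $z^*$.

\medskip\noindent\emph{Step 1: the sample means.}
Since $\tr A_{\tau_+}\le2m$ and $A_\tau$ increases with $\tau$, we may assume that
\begin{equation}\label{xi}
|A_\tau^{1/2}\xi_1|+|A_\tau^{1/2}\xi_2|\le Cs\sqrt m\qquad\text{for all }\tau\in J .
\end{equation}
By \eqref{uv}, $u=v/2\pm\xi_j$. If $|A_\tau^{1/2}v|\ge4|A_\tau^{1/2}\xi_j|$, then $u\T A_\tau v\ge v\T A_\tau v/4\ge|A_\tau v|^2/4$, so $|A_\tau v|\le4|u\T\hat v_\tau|$. Otherwise $|A_\tau v|\le4|A_\tau^{1/2}\xi_j|$. In both cases
\begin{equation}\label{Au}
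|A_\tau u|\le2|u\T\hat v_\tau|+Cs\sqrt m,\qquad\tau\in J .
\end{equation}

Suppose in addition that $N\le m/4$. Then $\tr A_\tau^2=f(\tau)-N(\tau)\ge m/2$ on $J$. Let $a_i\in(0,1)$ be the eigenvalues of $A_{\tau_-}$. Since $v\sim N(\mu,s^2I_p)$,
\[
E\exp(-|A_{\tau_-}v|^2/s^2)\le\prod_i(1+2a_i^2)^{-1/2}\le3^{-m/4}.
\]
So, outside an event of probability $e^{-m/8}$, we have $|A_\tau v|^2\ge s^2m/8$ on $J$. By \eqref{uv} and \eqref{xi},
\begin{equation}\label{ue}
|u\T\hat v_\tau|\le\frac\Delta2+\frac{|(\xi_1+\xi_2)\T A_\tau(\mu+\xi_1-\xi_2)|}{2|A_\tau v|}\le C(\Delta+s\sqrt m),\qquad\tau\in J .
\end{equation}

\medskip\noindent\emph{Step 2: the Gaussian vector.}
Let $B_\tau$ be the set of $g$ for which one of
\[
|\sqrt\Lambda-\sqrt{N(\tau)}|\le Cx,\qquad|\zeta|\le Cx,\qquad|u\T A_\tau g|\le Cx|A_\tau u|
\]
fails. The function $\sqrt\Lambda$ is $1$-Lipschitz in $g$, and $\Lambda$ has mean $N(\tau)$ under $\gamma_p$. So $\gamma_p(B_\tau)\le Ce^{-2x^2}$. By Lemma \ref{lem3} we may assume that $\tau\in J$ and $g\notin B_\tau$.

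The equation for $r$ gives $|r-\sqrt\Lambda|\le|\zeta|$. The bound $|N(\tau)-N|\le d_x$ gives $|\sqrt{N(\tau)}-\sqrt N|\le Cx$. Hence $|r-\sqrt N|\le Cx$. Since $y=r\hat v_\tau+A_\tau g$, \eqref{Au} yields
\begin{equation}\label{key}
|u\T y-\sqrt N\,u\T\hat v_\tau|\le Cx\big(|u\T\hat v_\tau|+s\sqrt m\big).
\end{equation}

\medskip\noindent\emph{Step 3: the case $N\ge1000x^2$.}
Here $d_x\le N/2$, so $\dot f\ge N/2$ on $J$ and $|\log(\tau/t)|\le2d_x/N\le\min(1,Cx/\sqrt N)$. By \eqref{ode} and \eqref{Au}, the derivative of $u\T\hat v_\tau$ in $\log\tau$ is at most $3|u\T\hat v_\tau|+Cs\sqrt m$ in absolute value. Gronwall's inequality gives
\[
|u\T\hat v_\tau-u\T\hat v|\le\frac{Cx}{\sqrt N}\big(|u\T\hat v|+s\sqrt m\big).
\]
Together with \eqref{key}, this gives $|\tilde z-z^*|\le Cx(|z^*|/\sqrt N+s)$. By \eqref{Phi},
\[
|\Phi(\tilde z)-\Phi(z^*)|\le Cx\Big\{\frac{\min(1,|z^*|)}{\sqrt N}+s\Big\}.
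\]
The right side is at most $Cx(1/b+s)$. It is also at most $Cx(\Delta/\sqrt m+s)$. Indeed, if $N>m/4$ then $N^{-1/2}\le2s$, and otherwise \eqref{ue} bounds $|z^*|/\sqrt N=|u\T\hat v|/\sqrt m$.

\medskip\noindent\emph{Step 4: the case $N<1000x^2$.}
Now $N\le m/4$, provided $c_0$ is small. By \eqref{key} and \eqref{ue}, $|\tilde z|+|z^*|\le Cx(\Delta/\sqrt m+s)$. Also, trivially, $|\Phi(\tilde z)-\Phi(z^*)|\le1\le Cx/b$.

In both cases $|\Phi(\tilde z)-\Phi(z^*)|\le Cx\varepsilon$. Averaging over $j$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm2}}

We may assume $xs\le1$. The variable $V=|Av|/\omega$ is a $\beta$-Lipschitz function of a standard normal vector, and $EV^2=1$. Hence $0\le1-EV\le\Var V\le\beta^2$, and $|V-1|\le Cx\beta$ with probability at least $1-Ce^{-x^2}$. Put $z_j'=Vz_j^*=\sqrt\theta\,u_j\T Av/\omega$. By \eqref{Phi}, $|\Phi(z_j')-\Phi(z_j^*)|\le C|V-1|$.

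By \eqref{uv},
\[
2u_1\T Av=(\mu-\xi_2)\T A(\mu-\xi_2)-\xi_1\T A\xi_1,\qquad
2u_2\T Av=(\mu+\xi_1)\T A(\mu+\xi_1)-\xi_2\T A\xi_2 .
\]
So $Ez_j'=\bar z_j$ and $\Var z_j'\le Cs^2$. By the Hanson--Wright inequality, with probability at least $1-Ce^{-x^2}$,
\[
|z_j'-\bar z_j|\le\frac C\omega\big\{xs|A\mu|+xs^2(\tr A^2)^{1/2}+x^2s^2\|A\|\big\}\le Cx(s+\beta).
\]
Combining these bounds with Theorem \ref{thm1} proves the result.\qed

\subsection{Proof of Theorem \ref{thm3}}

The coordinate of $Av/\omega$ along the leading eigenvector of $\Sigma$ is normal with variance $\beta^2$, and it is independent of the other coordinates. So for every interval $I$ of length $|I|$,
\begin{equation}\label{anti}
\pr(V^2\in I)\le C|I|^{1/2}/\beta .
\end{equation}
Since $E(V-1)^2\le2\beta^2$, we get $\pr(V\le\eta)\le C\min(\eta/\beta,\beta^2)\le C\eta^{2/3}$ for $\eta\le1/2$. Thus both $V$ and $1/V$ are bounded in probability. The previous proof shows that $z_j^*=\{\bar z_j+O_p(s)\}/V$. Now \eqref{randomlimit} follows from Theorem \ref{thm1}.

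Write $\Psi(x)=\frac12\sum_j\Phi(-\bar z_j/x)$. Then $\Psi(1)=\bar R$, and $1-2\Psi(x)$ is the standard normal measure of $[-\bar z_2/x,\bar z_1/x]$. The interval $[-\bar z_2,\bar z_1]$ has length at most $\Delta$.

Suppose (c) holds. Every subsequence has a further subsequence along which $\beta\to0$ or $\bar R\to1/2$. In the first case $V\to1$ in probability, so $\Psi(V)-\bar R\to0$. In the second case we may assume that the interval either has length tending to zero or escapes to infinity. Both properties survive division by $V$, so $\Psi(V)\to1/2$ in probability. This proves (b), and (b) implies (a).

Suppose (c) fails. Along a subsequence, $\beta$ and $1/2-\bar R$ are bounded away from zero. Then $\bar z_1$ and $\bar z_2$ are bounded. Passing to a further subsequence, they converge to limits with positive sum, and $V$ converges in law to some $V_\infty$. By \eqref{anti}, $V_\infty$ has no atoms. The limiting function $\Psi_\infty$ is real analytic on $(0,\infty)$. It is not constant, because $\Psi_\infty(1)<1/2=\Psi_\infty(\infty)$. Its level sets are therefore countable. So $R(\lambda)$ converges in law to the atomless variable $\Psi_\infty(V_\infty)$, and (a) fails.\qed

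\subsection{Proof of Theorem \ref{thm4}}

We may assume $\Delta\le\sqrt m$. Put $K=np\ge3$, and write $a\lesssim a'$ when $a\le K^Ca'$. Work in an eigenbasis of $\Sigma$, so that $D=\operatorname{diag}(d_1,\dots,d_p)$ with $d_i=m\lambda/\sigma_i$ nondecreasing in $i$. Let $Z_k$ consist of the first $k$ columns of $Z$. If $p>m$, let $x_0\in\mR^p$ be a unit vector, determined by $Z$ and supported on the first $m+1$ coordinates, with $Zx_0=0$.

Let $\mathcal G$ be the event on which
\begin{itemize}
\item $\|Z\|$, $|v|$, $|u_1|$ and $|u_2|$ are at most $K^2$;
\item the smallest singular value of $Z_{\min(m,p)}$ is at least $K^{-3}$;
\item the first coordinate of $v$ satisfies $|v_1|\ge K^{-2}$, and $|x_0\T v|\ge K^{-2}$ if $p>m$.
\end{itemize}
Then $\pr(\mathcal G^c)\le C/K$. The first condition follows from Markov's inequality. For the second, the smallest singular value of $Z_k$ is at least $k^{-1/2}$ times the smallest distance from a column to the span of the others, and each such distance stochastically dominates $|N(0,1)|$. For the third, $v_1$ and $x_0\T v$ are normal with variance $s^2\ge1/m$.

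The event $\mathcal G$ does not depend on $\lambda$. On it, for all $k\le\min(m,p)$ and $x\in\mR^p$,
\begin{equation}\label{nested}
|x|\lesssim|Zx|+|x_{>k}|,
\end{equation}
where $x_{>k}$ consists of the last $p-k$ coordinates.

Put $\delta(\lambda)=\max_i\min(d_i,1/d_i)\le1$. We claim that on $\mathcal G$, for all $\lambda>0$,
\begin{equation}\label{speed}
\Big|\frac{d\hat w}{d\log\lambda}\Big|\lesssim\delta(\lambda)^{1/2}.
\end{equation}
Let $Q=(W+D)^{-1}$. Since $dw/d\log\lambda=-QDw=QWw-w$, the left side of \eqref{speed} is at most $\min(|QDw|,|QWw|)/|w|$. Let $k$ be the number of indices with $d_i\le1$.

\emph{Case $k=0$.} Here $\|Q\|\le1/d_1=\delta$, so $|QWw|\lesssim\delta|w|$.

\emph{Case $1\le k\le m$.} By \eqref{nested}, $|x|^2\lesssim x\T(W+D)x$, so $\|Q\|\lesssim1$. The first coordinate of $v=(W+D)w$ gives $|v_1|\le(\|W\|+1)|w|$. Hence $|v|\lesssim|w|$ and $|Dw|=|v-Ww|\lesssim|w|$. Using $DQD\preceq D$ and $d_i\le\delta(1+d_i^2)$,
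\[
|QDw|^2\le\|Q\|\,w\T Dw\le\delta\|Q\|\big(|w|^2+|Dw|^2\big)\lesssim\delta|w|^2 .
\]

\emph{Case $k>m$.} For a unit vector $a\in\mR^m$, the vector $x=QZ\T a$ minimizes $|a-Zx|^2+x\T Dx$. Comparison with $(Z_m^{-1}a,0)$ shows that the minimum is $\lesssim d_m\le1$. Therefore $|Zx|\lesssim1$ and $|x_{>m}|^2\le x\T Dx/d_m\lesssim1$. By \eqref{nested}, $\|QZ\T\|\lesssim1$, so $|QWw|\le\|QZ\T\|^2|v|\lesssim1$. On the other hand,
\[
K^{-2}\le|x_0\T v|=|x_0\T Dw|\le d_{m+1}|w|\le\delta|w| .
\]
Thus $|QWw|\lesssim\delta|w|$, and \eqref{speed} is proved.

Consider the three nonrandom functions
\[
\int_0^\lambda\delta(\lambda')^{1/2}\,d\log\lambda',\qquad\sqrt{\theta(\lambda)},\qquad\tr\hat A(\lambda).
\]
Each is continuous and monotone, with range in $[0,4p]$. By \eqref{speed}, on $\mathcal G$ the increment of $R$ over an interval is $\lesssim$ the increment of the first function. The quantities $R^*$ and $\bar R$ depend on $\lambda$ only through $\sqrt\theta$ and $\hat A$. Their denominators satisfy $|\hat Av|\ge|v_1|$ and $\omega/\|A\|\ge s$, and the diagonal entries of $\hat A$ are monotone by Remark \ref{rem1}. So their increments are $\lesssim$ the sum of the absolute increments of the other two functions.

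It follows that there is a nonrandom grid of at most $K^C$ points, containing $0$, $\lambda_1$ and $\infty$, such that on $\mathcal G$ each of $R$, $R^*$ and $\bar R$ oscillates by at most $1/K$ between consecutive points. Apply Theorems \ref{thm1} and \ref{thm2} at the grid points with $x^2=C\log K$, take a union bound, and use the monotonicity of $\beta$. The two suprema then obey the stated bounds with probability at least $1-C/K$. They never exceed one, and $1/K\le s$, so the bounds hold in expectation.\qed

\subsection{Proof of Proposition \ref{prop1}}

Since $n_1=n_2$, the vector $h=\sqrt n(\xi_1+\xi_2)/2$ is standard normal and independent of $(Z,v)$, and $u_j=\mu/2+(-1)^jh/\sqrt n$. For any vector $a$ determined by $(Z,v)$ with $|a|\le1$, Taylor's formula gives
\begin{equation}\label{taylor}
E\Big|\frac12\sum_j\Phi(-u_j\T a)-\Phi(-\mu\T a/2)\Big|\le\frac Cn .
\end{equation}
We also need the classical law of a column of an inverse Wishart matrix \citep[Section 3.2]{M}. For $p=m-N\le m$ and $w=W^{-1}v$, given $v$,
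\begin{equation}\label{classical}
\frac{|v|^2}{v\T w}\sim\chi^2_{N+1},\qquad \hat w\overset d=\frac{\chi\hat v+g_\perp}{\sqrt{\chi^2+|g_\perp|^2}} .
\end{equation}
Here $\hat v=v/|v|$, $\chi^2\sim\chi^2_{N+2}$, and $g_\perp$ is an independent standard normal vector in $v^\perp$. Accordingly write $\mu\T\hat w=\alpha+\alpha'$, where $\alpha$ comes from $\chi\hat v$ and $\alpha'$ from $g_\perp$.

For (i), the reflection $g_\perp\mapsto-g_\perp$ preserves the conditional law, and $|\alpha\pm\alpha'|\le1$. Hence
\[
2E|\Phi(-\mu\T\hat w/2)-R^\circ|\ge E\Big|\Phi\Big(-\frac{\alpha+\alpha'}2\Big)-\Phi\Big(-\frac{\alpha-\alpha'}2\Big)\Big|\ge c_0E|\alpha'| .
\]
The projection of $\mu$ on $v^\perp$ has squared length $1-(1+s^2p)^{-1}+o_p(1)$, and $s^2p\ge1$. So $E|\alpha'|\ge c_0/\sqrt m$, and \eqref{taylor} gives (i).

For (ii), $\theta=0$ and $R^*(0)=1/2$. With probability at least $c_0$ we have $\mu\T\hat v\ge c_0\Delta$, $\chi\ge1$, $\alpha'\ge0$ and $\chi^2+|g_\perp|^2\le2m$. On this event $\mu\T\hat w\ge c_0\Delta/\sqrt m$, and \eqref{taylor} gives (ii).\qed

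\subsection{Proof of Proposition \ref{prop2}}

Let $\Sigma=\operatorname{diag}(\epsilon,\epsilon^2,\dots,\epsilon^m)$ and $\mu=(1,0,\dots,0)\T$. Let $v_{[k]}$ be $v$ with its last $m-k$ coordinates set to zero. Let $W_k^{-1}$ be the inverse of $Z_k\T Z_k$, padded with zeros. At $\lambda=\epsilon^{k+1/2}$ with $k<m$, as $\epsilon\downarrow0$,
\[
w\to w_k=W_k^{-1}v,\qquad\hat v\to\hat v_k=v_{[k]}/|v_{[k]}|,\qquad\theta\to\theta_k=1-k/m .
\]
Put
\[
L=\lceil(\log m)^2\rceil,\qquad\ell=\lceil\sqrt{\log m}\,\rceil,\qquad\mathcal K=\{m-\lceil m^{1/8}\rceil L^i:1\le i\le\ell\}.
\]
For large $m$, every $k\in\mathcal K$ satisfies $m^{1/8}\le m-k\le m^{1/4}$. By bounded convergence and \eqref{taylor}, it is enough to show that
\begin{equation}\label{goal}
E\max_{k\in\mathcal K}\big|\Phi(-\mu\T\hat w_k/2)-\Phi(-\sqrt{\theta_k}\,\mu\T\hat v_k/2)\big|\ge c_0\sqrt{(\log\ell)/m},
\end{equation}
where $\hat w_k=w_k/|w_k|$. Let $k_0=\min\mathcal K$. Let $\mathcal E$ be the space of vectors that are supported on the first $k_0$ coordinates and orthogonal to $v$.

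\medskip\noindent\emph{Step 1: the directions are nearly orthogonal.}
The statements in this step hold simultaneously over $\mathcal K$, with probability tending to one. Write $N=m-k$. By \eqref{classical} and concentration of chi-squared variables,
\[
v\T w_k\asymp|v_{[k]}|^2/N,\qquad|w_k|^2\asymp m|v_{[k]}|^2/N^3,
\]
and the component of $\hat w_k$ orthogonal to $\mathcal E$ has length $o(1)$. Also $\|W_k^{-1}\|\le Cm/N^2$, because
\[
\pr\{\|W_k^{-1}\|\ge4e^2m/(N+1)^2\}\le2^{-N}\qquad\text{for }N\ge4
\]
by \citet[Proposition 10.4]{HMT}.

Let $k<k'$ be in $\mathcal K$ and put $N'=m-k'$. By block inversion, the leading $k\times k$ block of $W_{k'}^{-1}$ is $W_k^{-1}+B\tilde W^{-1}B\T$. Given $Z_k$, the $N-N'$ columns of $B$ are independent $N(0,W_k^{-1})$ vectors, and $\tilde W$ is an independent standard Wishart matrix with $N$ degrees of freedom. Since $E\tilde W^{-1}=I/(N'-1)$,
\[
E(w_k\T W_{k'}^{-1}w_k\mid Z_k,v)=\frac{N-1}{N'-1}\,w_k\T W_k^{-1}w_k .
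\]
By Markov's inequality over the at most $\ell^2$ pairs, $w_k\T W_{k'}^{-1}w_k\le C\ell^3m|w_k|^2/(NN')$. The Cauchy--Schwarz inequality gives $(w_k\T w_{k'})^2\le(w_k\T W_{k'}^{-1}w_k)(v\T w_{k'})$. Therefore
\[
(\hat w_k\T\hat w_{k'})^2\le C\ell^3N'/N\le C\ell^3/L\to0 .
\]
So the projections of the $\hat w_k$ on $\mathcal E$ are pairwise at distance at least one.

\medskip\noindent\emph{Step 2: randomizing the signal.}
The left side of \eqref{goal} is unchanged if $\mu$ is rotated within the first $k_0$ coordinates. We may thus take $\mu$ uniform on the unit sphere of these coordinates, independently of $Z$ and $\xi_1-\xi_2$. Given $(Z,v)$, the density of $\mu$ on this sphere depends on $\mu$ only through $\mu\T v$. Hence $\mu=\mu_0+aU$, where $\mu_0$ is parallel to $v_{[k_0]}$ and $a^2=1-|\mu_0|^2$. Given $(Z,v,\mu_0)$, the vector $U$ is uniform on the unit sphere of $\mathcal E$. Moreover $a^2\to4/5$ in probability.

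The terms $\mu\T\hat v_k$ do not depend on $U$, and all arguments of $\Phi$ in \eqref{goal} lie in $[-1/2,1/2]$. Comparing $U$ with $-U$ shows that the left side of \eqref{goal} is at least $c_0E(a\max_k|U\T\hat w_k|)$. On the event of Step 1, Sudakov's minoration gives
\[
E\big(\max_k|U\T\hat w_k|\ \big|\ Z,v,\mu_0\big)\ge c_0\sqrt{(\log\ell)/m}.
\]
This proves \eqref{goal}. Since $\log\ell\ge\frac12\log\log m$, the proposition follows.\qed

\end{document}
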